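\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.2in]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\la}{\lambda^{\mathcal{A}}}
\newcommand{\TA}{T^{\mathcal{A}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Affine variational functionals and Brunn--Minkowski inequalities]{Affine variational functionals, Brunn--Minkowski inequalities and uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Brunn--Minkowski inequalities for variational functionals built on the affine $L^p$ energy of Lutwak, Yang and Zhang. They hold for the first eigenvalue of the affine $p$-Laplacian, when $p$ lies in an interval around $2$ that depends only on the dimension, and for the affine torsional rigidity with $p=2$. Equality occurs only for homothetic sets. In the same range of $p$, the first eigenvalue is simple on every bounded convex domain. For $p=2$ we obtain a matrix-valued extension of the Brascamp--Lieb inequality for Dirichlet eigenvalues. It gives a dimension-free stability estimate for the Faber--Krahn position of a convex body, with the optimal exponent. The main tool is an optimal transport problem whose cost is the logarithm of the eigenfunction of the Minkowski sum.
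\end{abstract}

\maketitle

\section{Introduction}

Let $n\geq2$. By a \emph{convex domain} we mean a non-empty bounded open convex subset of $\R^n$. For $p>1$, let $\lambda_p(\Omega)$ be the first Dirichlet eigenvalue of the $p$-Laplacian on $\Omega$. Let $T(\Omega)=\int_\Omega u\,dx$ be the torsional rigidity, where $-\Delta u=1$ in $\Omega$ and $u=0$ on $\partial\Omega$. Besides the isoperimetric inequalities of Faber--Krahn and Saint-Venant, two facts are basic in the study of these functionals. Their extremal functions are unique up to a factor, and on convex domains they satisfy the Brunn--Minkowski inequalities
\begin{align}
\lambda_p(\Omega_0+\Omega_1)^{-1/p}&\geq\lambda_p(\Omega_0)^{-1/p}+\lambda_p(\Omega_1)^{-1/p},\label{eq:BL}\\
T(\Omega_0+\Omega_1)^{1/(n+2)}&\geq T(\Omega_0)^{1/(n+2)}+T(\Omega_1)^{1/(n+2)}.\label{eq:Borell}
\end{align}
Inequality \eqref{eq:BL} is due to Brascamp and Lieb \cite{BL} for $p=2$, and to Colesanti, Cuoghi and Salani \cite{CCS} in general. Inequality \eqref{eq:Borell} is due to Borell \cite{Bor85}. Colesanti \cite{Col} showed that equality in \eqref{eq:Borell}, or in \eqref{eq:BL} with $p=2$, forces the sets to be homothetic.

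Lutwak, Yang and Zhang \cite{LYZ} introduced the affine energy
\[
\cE_p(v)=c_{n,p}\Big(\int_{S^{n-1}}\|\nabla_\xi v\|_p^{-n}\,d\xi\Big)^{-1/n},\qquad\nabla_\xi v=\langle\nabla v,\xi\rangle,
\]
normalized so that $\cE_p(v)=\|\nabla v\|_p$ for radial $v$. It is invariant under volume-preserving affine maps. The affine eigenvalue and the affine torsional rigidity are
\[
\la_p(\Omega)=\inf_{v\in W^{1,p}_0(\Omega)\setminus\{0\}}\frac{\cE_p(v)^p}{\|v\|_p^p},\qquad
\TA(\Omega)=\sup_{v\in W^{1,2}_0(\Omega)\setminus\{0\}}\frac{\|v\|_1^2}{\cE_2(v)^2}.
\]
Haddad, Jim\'enez and Montenegro \cite{HJM21} proved that $\la_p$ is attained, and that its minimizers are the first eigenfunctions of a nonlocal operator, the affine $p$-Laplacian $\Delta^{\mathcal A}_p$. They also proved the affine Faber--Krahn inequality, but left open whether the eigenvalue is simple. Mar\'in Sola \cite{MS} established rigidity and stability in the isoperimetric problems for a whole family of such functionals, among them $\TA$, and proved an affine Kohler-Jobin inequality. A dimension-free reverse inequality for $\la_2$ on convex domains is given in \cite{CS}.

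The isoperimetric theory thus has an affine counterpart, and we ask whether the two other facts have one as well. The usual arguments do not apply. The energy $\cE_p$ is not convex, and it is a \emph{minimum} of anisotropic Dirichlet energies (Section \ref{sec:energy}). For $p=2$ this reads
\begin{equation}\label{eq:positions}
\la_2(\Omega)=\min_{A\in\mathrm{SL}(n)}\lambda_2(A\Omega),\qquad\TA(\Omega)=\max_{A\in\mathrm{SL}(n)}T(A\Omega).
\end{equation}
So $(\la_p)^{-1/p}$ and $(\TA)^{1/(n+2)}$ are \emph{suprema} of Minkowski concave functionals. Such a supremum need not be concave, since the optimal anisotropies of $\Omega_0$ and $\Omega_1$ are unrelated. Our first main result shows that concavity nevertheless survives.

\begin{theorem}\label{thm:BM}
There is $\varepsilon_n>0$, depending only on $n$, such that for $|p-2|<\varepsilon_n$ and all convex domains $\Omega_0,\Omega_1\subset\R^n$,
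\[
\la_p(\Omega_0+\Omega_1)^{-1/p}\geq\la_p(\Omega_0)^{-1/p}+\la_p(\Omega_1)^{-1/p}.
\]
Equality holds if and only if $\Omega_0$ and $\Omega_1$ are homothetic.
\end{theorem}

To our knowledge this is new even for $p=2$. The proof also gives uniqueness.

\begin{theorem}\label{thm:simple}
If $|p-2|<\varepsilon_n$, the first eigenvalue of $\Delta^{\mathcal A}_p$ is simple on every convex domain in $\R^n$. That is, any two minimizers for $\la_p(\Omega)$ are proportional.
\end{theorem}

For $p=2$, Theorem \ref{thm:simple} says that the minimizing position in \eqref{eq:positions} is unique up to orthogonal maps. This was proved by Faifman and Polterovich \cite{FP}, who call it the Faber--Krahn position. Their argument is Gaussian in nature and is related to the B-theorem of \cite{CFM}. The new part of Theorem \ref{thm:simple} is the range $p\neq2$, where the optimal anisotropy is no longer ellipsoidal and varies in an infinite-dimensional family.

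Our next result treats the torsional rigidity.

\begin{theorem}\label{thm:torsion}
For all convex domains $\Omega_0,\Omega_1\subset\R^n$,
\[
\TA(\Omega_0+\Omega_1)^{1/(n+2)}\geq\TA(\Omega_0)^{1/(n+2)}+\TA(\Omega_1)^{1/(n+2)},
\]
with equality if and only if they are homothetic. Moreover, for every convex domain $\Omega$ the maximizer $A$ in \eqref{eq:positions} is unique up to a rotation on the left, and the extremal function for $\TA(\Omega)$ is unique up to a factor.
\end{theorem}

No central symmetry is assumed. In particular, a convex domain invariant under an irreducible group of orthogonal maps has larger torsional rigidity than each of its non-congruent affine images of the same volume.

Behind the case $p=2$ of Theorem \ref{thm:BM} lies an inequality for the classical eigenvalue in which the weights are matrices. For $v\in W^{1,2}(\R^n)$ put $Q_v=\int\nabla v\otimes\nabla v\,dx$.

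\begin{theorem}\label{thm:cubic}
Let $\Omega_0,\Omega_1$ be convex domains and let $v_i\in W^{1,2}_0(\Omega_i)$ satisfy $\|v_i\|_2=1$. For every symmetric matrix $0\preceq\Theta\preceq I$,
\[
\lambda_2(\Omega_0+\Omega_1)\leq\tr\big(\Theta^3Q_{v_0}\big)+\tr\big((I-\Theta)^3Q_{v_1}\big).
\]
\end{theorem}

For scalar $\Theta$ this is equivalent to \eqref{eq:BL} with $p=2$. Taking the convolution of $v_0^2$ and $v_1^2$ as a test density, as in Blachman's proof of Stam's inequality \cite{Bla}, gives the weaker bound with squares in place of cubes. The cubes lead to a sharp quantitative form of the uniqueness theorem of \cite{FP}.

\begin{theorem}\label{thm:stab}
Let $\Omega\subset\R^n$ be a convex domain with $\lambda_2(\Omega)=\la_2(\Omega)$. For every positive definite matrix $A$,
\[
\Big(\frac1n\tr A^{2/3}\Big)^3\leq\frac{\lambda_2(A^{-1}\Omega)}{\lambda_2(\Omega)}\leq\frac1n\tr A^2 .
\]
For no $\beta>2/3$ can the left-hand side be replaced by $(\frac1n\tr A^\beta)^{2/\beta}$ in all dimensions.
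\end{theorem}

The upper bound is elementary; for domains with irreducible symmetry it is a case of a theorem of Laugesen and Siudeja \cite{LS}. The lower bound is the new assertion.

Let us describe the method. Let $e^{-w}$ be an anisotropic first eigenfunction of $\Omega_0+\Omega_1$. Given probability densities on $\Omega_0$ and $\Omega_1$, we couple them so as to maximize $\E\,w(X_0+X_1)$. The two Kantorovich potentials then touch $w$ from above. We can therefore split the operator between the summands with matrix weights, and integrate by parts on each summand separately. The touching argument is that of the concavity maximum principle \cite{Kor,ALL}, and the integration by parts is familiar from transport proofs of Sobolev inequalities \cite{CNV}. For the torsional rigidity we compute instead a second variation in Legendre coordinates.

The results have two limitations. The number $\varepsilon_n$ comes from a compactness argument and is not explicit, and we do not know whether Theorems \ref{thm:BM} and \ref{thm:simple} hold for every $p>1$. Also, the torsional rigidity is treated only for $p=2$.

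Section \ref{sec:prelim} recalls the background, and Section \ref{sec:transport} contains the transport inequality. Section \ref{sec:p2} deals with $p=2$ and proves Theorems \ref{thm:cubic} and \ref{thm:stab}. Theorems \ref{thm:BM} and \ref{thm:simple} are completed in Section \ref{sec:near2}, and Theorem \ref{thm:torsion} is proved in Section \ref{sec:torsion}.

\section{Background and preliminaries}\label{sec:prelim}

We write $\nu$ for the uniform probability measure on $S^{n-1}$, and $|B|$ for the Hilbert--Schmidt norm of a matrix $B$. Convex domains are given the Hausdorff metric. A function $v\in W^{1,p}_0(\Omega)$ is extended by zero, and it is called \emph{normalized} if $v\geq0$ and $\|v\|_p=1$.

\subsection{The affine energy}\label{sec:energy}
Let $a_{n,p}=\int|\xi_1|^p\,d\nu$. For $\xi\in S^{n-1}$, $\zeta\in\R^n$ and a function $g$ on $S^{n-1}$, set
\[
N_v(\xi)=\frac{\|\nabla_\xi v\|_p^p}{a_{n,p}},\qquad\cC_pg(\zeta)=\frac1{a_{n,p}}\int g(\xi)\,|\langle\xi,\zeta\rangle|^p\,d\nu(\xi).
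\]
Then $\cC_p1=|\cdot|^p$, and
\begin{equation}\label{eq:N}
\cE_p(v)^p=\Big(\int N_v^{-n/p}\,d\nu\Big)^{-p/n},\qquad\int_{\R^n}\cC_pg(\nabla v)\,dx=\int gN_v\,d\nu .
\end{equation}
For continuous $g>0$ put $[g]=(\int g^{n/(n+p)}d\nu)^{(n+p)/n}$. H\"older's inequality gives
\begin{equation}\label{eq:Holder}
[g]\,\cE_p(v)^p\leq\int_{\R^n}\cC_pg(\nabla v)\,dx,\qquad\text{with equality for }g=N_v^{-(n+p)/p}.
\end{equation}
This is the representation of $\cE_p$ through $L_p$ centroid bodies used in \cite{HJM16,MS}.

The functional $\la_p$ is translation invariant and decreasing under inclusion, and $\la_p(B\Omega)=|\det B|^{-p/n}\la_p(\Omega)$ for $B\in\mathrm{GL}(n)$. It is therefore continuous on convex domains. For $p=2$ we have \cite{HL,ST}
\begin{equation}\label{eq:E2}
\cE_2(v)^2=n\det(Q_v)^{1/n}=\min\{\tr(aQ_v):\ a\succ0,\ \det a=1\},
\end{equation}
which gives \eqref{eq:positions}. The extremals in \eqref{eq:positions} exist; see \cite[Section 2.5]{MS}.

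For a homogeneous function $F$ let $\|F\|_*=\sup_{|\zeta|=1}\big(|F|+|\nabla F|+|\nabla^2F|\big)$.

\begin{lemma}\label{lem:cosine}
For $p>3/2$ and $g\in L^2(\nu)$, the function $\cC_pg$ is of class $C^2$ on $\R^n\setminus\{0\}$. Moreover $\|\cC_pg-\cC_2g\|_*\leq\omega(p)\|g\|_{L^2(\nu)}$, where $\omega(p)\to0$ as $p\to2$.
\end{lemma}

\begin{proof}
The derivatives of order $j\leq2$ are integrals of $g$ against kernels of size $|\langle\xi,\zeta\rangle|^{p-j}$. These belong to $L^2(\nu)$ and depend continuously on $\zeta$ in that space. As $p\to2$ they converge in $L^2(\nu)$, uniformly in $\zeta\in S^{n-1}$ by rotation invariance. Now apply the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Anisotropic eigenfunctions}
An \emph{anisotropy} is an even, positively $p$-homogeneous function $\Phi$ that is of class $C^2$ with positive definite Hessian on $\R^n\setminus\{0\}$. If $g$ is continuous and positive, $\cC_pg$ is an anisotropy. Let $\lambda^\Phi(\Omega)$ be the minimum of $\int\Phi(\nabla v)\,dx$ over $v\in W_0^{1,p}(\Omega)$ with $\|v\|_p=1$. By \eqref{eq:Holder},
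\begin{equation}\label{eq:envelope}
[g]\,\la_p(\Omega)\leq\lambda^{\cC_pg}(\Omega).
\end{equation}

\begin{theorem}[{\cite{BFK,Tol,MRS}}]\label{thm:known}
Let $\Phi$ be an anisotropy and $\Omega$ a convex domain. Up to sign, $\lambda^\Phi(\Omega)$ has a unique minimizer $u$. It is continuous on $\R^n$, and it is positive, of class $C^1$ and log-concave in $\Omega$.
\end{theorem}

The log-concavity is proved in \cite{MRS}, extending the Euclidean results of \cite{BL,Sak}. In terms of the convex function $w=-\log u$, the Euler--Lagrange equation is
\begin{equation}\label{eq:w}
\dv\big(\nabla\Phi(\nabla w)\big)=p\,\lambda^\Phi(\Omega)+p(p-1)\,\Phi(\nabla w)
\end{equation}
in the sense of distributions. By \eqref{eq:Holder}, a minimizer $u$ for $\la_p(\Omega)$ is also a minimizer for the anisotropy $\cC_p\big(N_u^{-(n+p)/p}\big)$. So it has constant sign and the properties in Theorem \ref{thm:known}.

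\subsection{Moment measures}
For normalized $v$, let $\mu_v$ be the law of $-\nabla v(X)/v(X)$, where $X$ has density $v^p$. If $F$ is continuous, even and $p$-homogeneous, then
\[
\int F\,d\mu_v=\int_{\R^n} F(\nabla v)\,dx.
\]
Every normalized $v$ is a limit in $W^{1,p}$ of normalized functions $v_k\in C_c^\infty(\Omega)$. Along such a sequence $\mu_{v_k}\to\mu_v$ weakly, by dominated convergence. Up to a dilation, $\mu_v$ is the moment measure of $-p\log v$. We need the following case of the uniqueness theorem of Cordero-Erausquin and Klartag.

\begin{theorem}[{\cite[Theorem 2]{CK}}]\label{thm:CK}
Let $u_+,u_-$ be normalized, log-concave and continuous on $\R^n$. If $\mu_{u_+}=\mu_{u_-}$, then $u_-$ is a translate of $u_+$.
\end{theorem}

\section{A transport inequality}\label{sec:transport}

Throughout this section $p>1$ is arbitrary.

\begin{proposition}\label{prop:transport}
Let $\Phi$ be an anisotropy. Let $G_0,G_1$ be convex $p$-homogeneous functions of class $C^2$ on $\R^n\setminus\{0\}$. Assume that for each $\zeta\neq0$ there are matrices $\Theta_0,\Theta_1$ with
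\begin{equation}\label{eq:split}
\Theta_0+\Theta_1=I,\qquad\Theta_i\,\nabla^2\Phi(\zeta)\,\Theta_i^{\mathrm T}\preceq\nabla^2G_i(\zeta).
\end{equation}
Let $\Omega_0,\Omega_1$ be convex domains and let $v_i\in C_c^\infty(\Omega_i)$ be normalized. Then there are random vectors $s_0,s_1,\zeta$ on a common probability space, with $\zeta$ bounded and $s_i$ of law $\mu_{v_i}$, such that
\[
\lambda^\Phi(\Omega_0+\Omega_1)+(p-1)\,\E\,\Phi(\zeta)\leq\E\langle\nabla G_0(\zeta),s_0\rangle+\E\langle\nabla G_1(\zeta),s_1\rangle .
\]
\end{proposition}

\begin{proof}
Let $\Omega=\Omega_0+\Omega_1$ and $\lambda=\lambda^\Phi(\Omega)$, and let $w$ be the function in \eqref{eq:w}.

\emph{Step 1: the equation at touching points.} Suppose that $\zeta=\nabla w(x)\neq0$ and that, for a symmetric matrix $M$,
\[
w(x+y)\leq w(x)+\langle\zeta,y\rangle+\tfrac12\langle My,y\rangle+o(|y|^2).
\]
We claim that
\begin{equation}\label{eq:visc}
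\tr\big(\nabla^2\Phi(\zeta)M\big)\geq p\lambda+p(p-1)\Phi(\zeta).
\end{equation}
Suppose not. Let $P$ be the quadratic polynomial that agrees with $w$ to first order at $x$ and has Hessian $M+\epsilon I$, with $\epsilon>0$ small. On a small ball around $x$, the function $\dv\nabla\Phi(\nabla P)$ is strictly smaller than the right-hand side of \eqref{eq:w}, which is continuous. Moreover $P>w$ on the boundary of that ball. For small $\eta>0$, the function $\chi=(w-P+\eta)_+$ is nonzero and compactly supported in the ball. Testing with it gives
\[
\int\langle\nabla\Phi(\nabla w)-\nabla\Phi(\nabla P),\nabla\chi\rangle\,dx<0,
\]
which contradicts the monotonicity of $\nabla\Phi$.

\emph{Step 2: the coupling.} Choose convex bodies $C_i\subset\Omega_i$ containing the support of $v_i$ in their interiors. The function $w(x_0+x_1)$ is Lipschitz on $C_0\times C_1$. By Kantorovich duality \cite[Theorem 5.10]{Vil}, there are a coupling $(X_0,X_1)$ of the densities $v_0^p,v_1^p$ and functions $w_i$ on $C_i$ such that
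\begin{equation}\label{eq:touch}
w(x_0+x_1)\leq w_0(x_0)+w_1(x_1)\quad\text{on }C_0\times C_1,
\end{equation}
with equality almost surely at $(X_0,X_1)$. They can be chosen so that
\[
w_0(x_0)=\max_{x_1\in C_1}\{w(x_0+x_1)-w_1(x_1)\},
\]
and likewise for $w_1$. In particular $w_0$ and $w_1$ are convex and Lipschitz.

The marginals are absolutely continuous. By Alexandrov's theorem, $w_i$ almost surely has a second-order Taylor expansion at $X_i$, with Hessian $H_i\succeq0$. Then \eqref{eq:touch} gives
\[
\zeta:=\nabla w(X_0+X_1)=\nabla w_0(X_0)=\nabla w_1(X_1).
\]

We check that $\zeta\neq0$ almost surely. The set $Z$ of minimum points of $w$ is convex. It has empty interior by \eqref{eq:w}, so it is null. Suppose that $\zeta=0$ at a point $(x_0,x_1)$ of equality in \eqref{eq:touch}. Then $x_0+x_1\in Z$, and $x_0$ belongs to the set $Z_0$ of minimum points of $w_0$. By \eqref{eq:touch}, $Z_0+x_1\subset Z$, so $Z_0$ is null. Thus the event $\{\zeta=0\}$ has probability zero.

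\emph{Step 3: splitting the operator.} Fix a typical value $(x_0,x_1)$ of the coupling, and take $\Theta_i$ as in \eqref{eq:split} for the corresponding $\zeta$. For small $y$,
\[
w(x_0+x_1+y)\leq w_0(x_0+\Theta_0y)+w_1(x_1+\Theta_1y).
\]
So Step 1 applies with $M=\sum_i\Theta_i^{\mathrm T}H_i\Theta_i$. Since $H_i\succeq0$, we obtain from \eqref{eq:visc} and \eqref{eq:split} that, almost surely,
\begin{equation}\label{eq:pointwise}
\lambda+(p-1)\Phi(\zeta)\leq\frac1p\sum_{i=0}^1\tr\big(\nabla^2G_i(\zeta)H_i\big).
\end{equation}

\emph{Step 4: integration by parts.} Let $G_i^\epsilon$ and $w_i^\epsilon$ be mollifications of $G_i$ and $w_i$; they are smooth and convex. Then
\[
\frac1p\int\tr\big(\nabla^2G_i^\epsilon(\nabla w_i^\epsilon)\,\nabla^2w_i^\epsilon\big)\,v_i^p\,dx=-\int\langle\nabla G_i^\epsilon(\nabla w_i^\epsilon),\nabla v_i\rangle\,v_i^{p-1}\,dx,
\]
and the integrand on the left is nonnegative. As $\epsilon\to0$, $\nabla w_i^\epsilon\to\nabla w_i$ boundedly and almost everywhere, and $\nabla^2w_i^\epsilon$ converges almost everywhere to the Alexandrov Hessian. Also, $\nabla w_i\neq0$ almost everywhere on $\{v_i>0\}$. Fatou's lemma gives
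\[
\frac1p\,\E\tr\big(\nabla^2G_i(\zeta)H_i\big)\leq\E\langle\nabla G_i(\zeta),s_i\rangle,\qquad s_i=-\frac{\nabla v_i(X_i)}{v_i(X_i)}.
\]
It remains to take expectations in \eqref{eq:pointwise}.
\end{proof}

We shall mostly use the following midpoint form.

\begin{corollary}\label{cor:mid}
Let $\Phi$ be an anisotropy, and let $\Psi,\Xi$ be $p$-homogeneous and of class $C^2$ on $\R^n\setminus\{0\}$. Assume that
\begin{equation}\label{eq:Xi}
\nabla^2\Xi\succeq\nabla^2\Psi\,(\nabla^2\Phi)^{-1}\,\nabla^2\Psi,
\end{equation}
and put $G_\pm=\Phi\pm2\Psi+\Xi$. Let $\Omega_\pm$ be convex domains, $\Omega=\frac12(\Omega_++\Omega_-)$, and let $v_\pm\in C_c^\infty(\Omega_\pm)$ be normalized. Then there are random vectors $\zeta$ and $s_\pm$, with $s_\pm$ of law $\mu_{v_\pm}$, such that
\[
\lambda^\Phi(\Omega)\leq\frac12\sum_\pm\E\Big[\langle\nabla G_\pm(\zeta),s_\pm\rangle-(p-1)(\Phi\pm\Psi)(\zeta)\Big].
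\]
\end{corollary}

\begin{proof}
The matrices $\Theta_\pm=\frac12\big(I\pm\nabla^2\Psi(\nabla^2\Phi)^{-1}\big)$ satisfy \eqref{eq:split} for the functions $\frac14G_\pm$, which are therefore convex. Apply Proposition \ref{prop:transport} to $\Omega_++\Omega_-$, call $\zeta/2$ the vector it provides, and multiply by $2^p$. The two terms $\pm\Psi(\zeta)$ cancel in the sum.
\end{proof}

The first consequence is the rigidity statement that will settle the equality cases for the eigenvalue.

\begin{lemma}\label{lem:rigid}
Let $u_\pm$ be normalized minimizers for $\la_p(\Omega_\pm)$ with $N_{u_+}=N_{u_-}$, and let $\Omega=\frac12(\Omega_++\Omega_-)$. Then $\la_p(\Omega)\leq\la_p(\Omega_\pm)$. If equality holds, then $u_-$ is a translate of $u_+$.
\end{lemma}

\begin{proof}
Let $g=N_{u_\pm}^{-(n+p)/p}$ and $\Phi=\cC_pg$, and let
\[
D(s,\zeta)=\Phi(s)-\Phi(\zeta)-\langle\nabla\Phi(\zeta),s-\zeta\rangle\geq0.
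\]
By Euler's identity, $\langle\nabla\Phi(\zeta),s\rangle-(p-1)\Phi(\zeta)=\Phi(s)-D(s,\zeta)$. Take normalized $v_\pm^k\in C_c^\infty(\Omega_\pm)$ converging to $u_\pm$. Corollary \ref{cor:mid} with $\Psi=\Xi=0$, together with \eqref{eq:envelope}, gives
\[
[g]\,\la_p(\Omega)+\frac12\sum_\pm\E\,D(s_\pm^k,\zeta^k)\leq\frac12\sum_\pm\int\Phi(\nabla v^k_\pm)\,dx\longrightarrow[g]\,\la_p(\Omega_\pm).
\]
This proves the inequality.

In the case of equality, $\E\,D(s_\pm^k,\zeta^k)\to0$. The laws of $s_\pm^k$ are tight. For any $R,\epsilon>0$, the function $D$ is bounded below by a positive constant on $\{|s|\leq R,\ |s-\zeta|\geq\epsilon\}$. Hence $s_+^k-s_-^k\to0$ in probability, so $\mu_{u_+}=\mu_{u_-}$. Theorem \ref{thm:CK} finishes the proof.
\end{proof}

Theorems \ref{thm:BM} and \ref{thm:simple} reduce to a local property of the exponent $p$.

\begin{itemize}
\item[(M)] Every convex domain has a neighborhood $\mathcal U$ with the following property. Let $\Omega_\pm\in\mathcal U$ satisfy $\la_p(\Omega_+)=\la_p(\Omega_-)$, and let $u_\pm$ be normalized minimizers. Then $\la_p\big(\frac12(\Omega_++\Omega_-)\big)\leq\la_p(\Omega_\pm)$, and equality implies that $u_-$ is a translate of $u_+$.
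\end{itemize}

\begin{lemma}\label{lem:local}
If $p$ has property \textup{(M)}, then the conclusions of Theorems \ref{thm:BM} and \ref{thm:simple} hold for $p$.
\end{lemma}

\begin{proof}
Taking $\Omega_+=\Omega_-$ shows that two normalized minimizers are translates of each other. They are positive on the same bounded set, so they coincide. This is simplicity.

Let $R=(\la_p)^{-1/p}$, which is homogeneous of degree one. Homothetic sets clearly give equality in Theorem \ref{thm:BM}. So let $\Omega_0,\Omega_1$ be non-homothetic. By homogeneity, we may assume $R(\Omega_0)=R(\Omega_1)=1$, and it suffices to show that $r(t)=R(\Omega_t)>1$ for $0<t<1$, where $\Omega_t=(1-t)\Omega_0+t\Omega_1$.

Otherwise $r$ attains its minimum over $[0,1]$ at some $t\in(0,1)$. For small $h>0$, the intermediate value theorem gives small $h_\pm>0$ with $h_\pm=h\,r_\pm$, where $r_\pm=r(t\pm h_\pm)$. The domains $\Omega_\pm=(r(t)/r_\pm)\,\Omega_{t\pm h_\pm}$ are close to $\Omega_t$ and satisfy $R(\Omega_\pm)=r(t)$. Comparing support functions, we find
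\[
\tfrac12(\Omega_++\Omega_-)=\kappa\,\Omega_t,\qquad\kappa=\frac{r(t)}2\Big(\frac1{r_+}+\frac1{r_-}\Big)\leq1.
\]
By (M), $\kappa\,r(t)\geq r(t)$. So equality holds in (M), and $\Omega_-$ is a translate of $\Omega_+$. Since $t+h_+\neq t-h_-$, some nontrivial linear combination of the support functions of $\Omega_0$ and $\Omega_1$ is linear. Hence $\Omega_0$ and $\Omega_1$ are homothetic, a contradiction.
\end{proof}

\section{The case \texorpdfstring{$p=2$}{p=2}}\label{sec:p2}

\begin{proof}[Proof of Theorem \ref{thm:cubic}]
Since $Q_{|v|}=Q_v$, we may assume by approximation that $v_i\in C_c^\infty(\Omega_i)$ are normalized. Let $\Theta_0=\Theta$ and $\Theta_1=I-\Theta$. Proposition \ref{prop:transport} with $\Phi(\zeta)=|\zeta|^2$ and $G_i(\zeta)=|\Theta_i\zeta|^2$ gives
\[
\lambda_2(\Omega_0+\Omega_1)\leq\sum_{i=0}^1\E\big[2\langle\Theta_i^2\zeta,s_i\rangle-\langle\Theta_i\zeta,\zeta\rangle\big]\leq\sum_{i=0}^1\E\langle\Theta_i^3s_i,s_i\rangle .
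\]
The second inequality holds because $\langle\Theta_i(\zeta-\Theta_is_i),\zeta-\Theta_is_i\rangle\geq0$. Finally, $\E\,s_i\otimes s_i=Q_{v_i}$.
\end{proof}

\begin{corollary}\label{cor:det}
In the setting of Theorem \ref{thm:cubic}, suppose that $Q_{v_0}$ and $Q_{v_1}$ commute. Then
\[
\la_2(\Omega_0+\Omega_1)\leq n\det\big(Q_{v_0}^{-1/2}+Q_{v_1}^{-1/2}\big)^{-2/n}.
\]
\end{corollary}

\begin{proof}
Let $P=Q_{v_0}^{-1/2}+Q_{v_1}^{-1/2}$ and $\Theta_i=P^{-1}Q_{v_i}^{-1/2}$, so that $\Theta_0+\Theta_1=I$. The function $(\det P)^{1/2}\,v_i\circ P$ on $P^{-1}\Omega_i$ has unit norm, and its matrix is $PQ_{v_i}P=\Theta_i^{-2}$. By Theorem \ref{thm:cubic},
\[
\lambda_2\big(P^{-1}(\Omega_0+\Omega_1)\big)\leq\tr\Theta_0+\tr\Theta_1=n.
\]
The left-hand side is at least $(\det P)^{2/n}\la_2(\Omega_0+\Omega_1)$.
\end{proof}

\begin{proposition}\label{prop:M2}
The exponent $p=2$ has property \textup{(M)}. Hence Theorems \ref{thm:BM} and \ref{thm:simple} hold for $p=2$.
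\end{proposition}

\begin{proof}
Let $\Omega_\pm$ be any convex domains with $\la_2(\Omega_+)=\la_2(\Omega_-)$, and let $Q_\pm=Q_{u_\pm}$. After a linear change of variables, $Q_+=I$. Then $\det Q_-=1$ and $\la_2(\Omega_\pm)=n$ by \eqref{eq:E2}. Corollary \ref{cor:det}, applied to $\frac12\Omega_\pm$, gives
\[
\la_2\big(\tfrac12(\Omega_++\Omega_-)\big)\leq n\det\Big(\frac{I+Q_-^{-1/2}}2\Big)^{-2/n}\leq n.
\]
The last inequality is strict unless $Q_-=I$. In that case $N_{u_+}=N_{u_-}$, and Lemma \ref{lem:rigid} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
Dilate $\Omega$ so that $\lambda_2(\Omega)=n$, and let $u$ be its normalized first eigenfunction. Then $\tr Q_u=n\leq n\det(Q_u)^{1/n}$, so $Q_u=I$. We have
\[
\lambda_2(A^{-1}\Omega)=\min\{\tr(A^2Q_v):\ v\in W_0^{1,2}(\Omega),\ \|v\|_2=1\}.
\]
The choice $v=u$ proves the upper bound.

Now fix any admissible $v$. Apply Corollary \ref{cor:det} to $\Omega=(1-t)\Omega+t\Omega$, with the corresponding dilates of $u$ and $v$. Since $\la_2(\Omega)=n$, we get $\det\big((1-t)I+tQ_v^{-1/2}\big)\leq1$ for $0<t<1$. Differentiating at $t=0$,
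\[
\tr Q_v^{-1/2}\leq n .
\]
Work in an orthonormal eigenbasis of $A$, with eigenvalues $a_j$, and let $q_j$ be the diagonal entries of $Q_v$. By Jensen's inequality, $\sum q_j^{-1/2}\leq\tr Q_v^{-1/2}\leq n$. By H\"older's inequality,
\[
\sum_ja_j^{2/3}\leq\Big(\sum_ja_j^2q_j\Big)^{1/3}\Big(\sum_jq_j^{-1/2}\Big)^{2/3}\leq n^{2/3}\tr(A^2Q_v)^{1/3}.
\]
This is the lower bound.

For the optimality, let $O_n$ be the open unit ball of $\ell_1^n$ and $\ell_n=\lambda_2(O_n)$. The normalized minimizer $u$ for $\la_2(O_n)$ is unique, so it is invariant under signed permutations. Thus $Q_u$ is scalar and $\la_2(O_n)=\ell_n$. Let $n=2m$, and let $A$ be diagonal with $m$ entries $a$ followed by $m$ entries $b$. Since $O_{2m}\supset\theta O_m\times(1-\theta)O_m$ for $0<\theta<1$,
\[
\lambda_2(A^{-1}O_{2m})\leq\ell_m\min_\theta\Big(\frac{a^2}{\theta^2}+\frac{b^2}{(1-\theta)^2}\Big)=8\ell_m\Big(\frac1n\tr A^{2/3}\Big)^3 .
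\]
Taking $a=b$ shows that $8^{-k}\ell_{2^k}$ is nonincreasing in $k$. The Faber--Krahn inequality and $|O_n|=2^n/n!$ give $\ell_n\geq cn^3$, so this sequence has a positive limit. Hence $8\ell_m/\ell_{2m}\to1$ along $m=2^k$. For fixed $a\neq b$, the power mean of order $\beta>2/3$ is strictly larger than that of order $2/3$, and the last assertion follows.
\end{proof}

\section{Exponents near \texorpdfstring{$2$}{2}}\label{sec:near2}

For $p\neq2$, the function $N_u$ is no longer determined by a matrix. The next proposition shows that the strict gain seen in Proposition \ref{prop:M2} persists, and that it controls the whole difference $N_{u_+}-N_{u_-}$.

\begin{proposition}\label{prop:gain}
There is $\delta=\delta(n)>0$ with the following property. Let $|p-2|\leq\delta$, let $\Omega_\pm$ be convex domains, and let $u_\pm\in W_0^{1,p}(\Omega_\pm)$ be normalized. Assume that $\cE_p(u_+)=\cE_p(u_-)$ and that $|N_{u_\pm}-1|\leq\delta$ on $S^{n-1}$. Then
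\[
\la_p\big(\tfrac12(\Omega_++\Omega_-)\big)\leq\cE_p(u_\pm)^p-\frac{n+2}{100}\,\|N_{u_+}-N_{u_-}\|_{L^2(\nu)}^2 .
\]
\end{proposition}

\begin{proof}
Write $N_{u_\pm}=N\pm m$, and put
\[
\tau=\|m\|_{L^2(\nu)}\leq\delta,\qquad J=\int N^{-n/p}\,d\nu,\qquad\Omega=\tfrac12(\Omega_++\Omega_-).
\]
In this proof, $o(1)$ denotes a quantity bounded by a function of $n$ and $\delta$ that tends to zero with $\delta$, and $o(\tau^j)=o(1)\tau^j$.

\emph{Step 1: the loss.} The two integrals $\int(N\pm m)^{-n/p}d\nu$ are equal, by \eqref{eq:N}. Subtracting them and using the mean value theorem, we get $\int m\,d\nu=o(\tau)$. Averaging them and using Taylor's formula, we find that their common value is $J+\frac{n(n+2)}8\tau^2+o(\tau^2)$. Since $J=1+o(1)$,
\begin{equation}\label{eq:loss}
\cE_p(u_\pm)^p=J^{-p/n}-\frac{n+2}4\,\tau^2+o(\tau^2).
\end{equation}

\emph{Step 2: the choice of $\Phi,\Psi,\Xi$.} Let $g=N^{-(n+p)/p}$, so that $\int gN\,d\nu=J$ and $[g]=J^{(n+p)/n}$. Define
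\[
\Phi=\cC_pg,\qquad\Psi=-\frac{n+2}{2(p+1)}\,\cC_pm,\qquad M=n\int m\,\xi\otimes\xi\,d\nu,\qquad S=-\frac{n+2}6M.
\]
We have $\cC_2m(\zeta)=\langle M\zeta,\zeta\rangle$. By Lemma \ref{lem:cosine},
\begin{equation}\label{eq:close}
\big\|\Phi-|\zeta|^2\big\|_*=o(1),\qquad\big\|\Psi-\langle S\zeta,\zeta\rangle\big\|_*=o(\tau).
\end{equation}
Moreover $\tr M=o(\tau)$, and by the Cauchy--Schwarz inequality
\[
|M|^2=n\int m\,\langle M\xi,\xi\rangle\,d\nu\leq n\tau\Big(\frac{2|M|^2+(\tr M)^2}{n(n+2)}\Big)^{1/2}.
\]
Thus $|M|^2\leq\frac{2n}{n+2}\tau^2+o(\tau^2)$, that is,
\begin{equation}\label{eq:S}
\frac3n|S|^2\leq\frac{n+2}6\,\tau^2+o(\tau^2).
\end{equation}

The function $h(\xi)=\frac{n+2}2|S\xi|^2-\frac12|S|^2$ satisfies $\cC_2h(\zeta)=|S\zeta|^2$ and $\int h\,d\nu=\frac1n|S|^2$. On the unit sphere, \eqref{eq:close} and Lemma \ref{lem:cosine} show that both $\nabla^2\Psi(\nabla^2\Phi)^{-1}\nabla^2\Psi$ and $\nabla^2\cC_ph$ equal $2S^2+o(\tau^2)$. Also $\nabla^2|\zeta|^p\succeq I$ there. Hence, for a suitable $\eta=o(1)$, the function
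\[
\Xi=\cC_p(h+\eta\tau^2)
\]
satisfies \eqref{eq:Xi} on the sphere, and so everywhere by homogeneity. In addition,
\begin{equation}\label{eq:Xiclose}
\big\|\Xi-|S\zeta|^2\big\|_*=o(\tau^2),\qquad\int\Xi(\nabla u_\pm)\,dx=\frac1n|S|^2+o(\tau^2).
\end{equation}

\emph{Step 3: a pointwise bound.} Let $G_\pm=\Phi\pm2\Psi+\Xi$. We claim that, for all $\zeta,s\in\R^n$,
\begin{equation}\label{eq:young}
\langle\nabla G_\pm(\zeta),s\rangle-(p-1)(\Phi\pm\Psi)(\zeta)\leq\big(\Phi\pm(p+1)\Psi+3\Xi\big)(s)+o(\tau^2)|s|^p .
\end{equation}
This is clear for $s=0$, so by homogeneity let $|s|=1$. Call the left-hand side $F(\zeta)$. It is at most $C|\zeta|^{p-1}-c|\zeta|^p$, and on bounded sets it equals $2\langle\zeta,s\rangle-|\zeta|^2+o(1)$. So $F$ attains its maximum at a point $\zeta=s+y$ with $|y|=o(1)$.

By Euler's identity,
\[
F(\zeta)=G_\pm(s)-D+(p-1)(\pm\Psi+\Xi)(\zeta),\qquad D=G_\pm(s)-G_\pm(\zeta)-\langle\nabla G_\pm(\zeta),s-\zeta\rangle.
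\]
By \eqref{eq:close} and \eqref{eq:Xiclose},
\[
D=(1+o(1))|y|^2,\qquad|\Psi(\zeta)-\Psi(s)|\leq\big(2|Ss|+o(\tau)\big)|y|,\qquad\Xi(\zeta)=\Xi(s)+o(\tau^2).
\]
Therefore
\[
F(\zeta)\leq\big(\Phi\pm(p+1)\Psi+2\Xi\big)(s)+o(\tau^2)+\big(2|Ss|+o(\tau)\big)|y|-(1+o(1))|y|^2 .
\]
The last two terms together are at most $|Ss|^2+o(\tau^2)=\Xi(s)+o(\tau^2)$. This proves \eqref{eq:young}.

\emph{Step 4: the gain.} Apply Corollary \ref{cor:mid} and \eqref{eq:young} to smooth approximations of $u_\pm$, and pass to the limit. Since $\int|\nabla u_\pm|^p\,dx=\int N_{u_\pm}d\nu\leq2$, we obtain
\[
\lambda^\Phi(\Omega)\leq\frac12\sum_\pm\int\big(\Phi\pm(p+1)\Psi+3\Xi\big)(\nabla u_\pm)\,dx+o(\tau^2).
\]
By \eqref{eq:N}, \eqref{eq:Xiclose} and \eqref{eq:S}, the right-hand side is
\[
J-\frac{n+2}2\,\tau^2+\frac3n|S|^2+o(\tau^2)\leq J-\frac{n+2}3\,\tau^2+o(\tau^2).
\]
Divide by $[g]=J^{(n+p)/n}$ and use \eqref{eq:envelope} and \eqref{eq:loss}. This gives
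\[
\la_p(\Omega)\leq J^{-p/n}-\frac{n+2}3\,\tau^2+o(\tau^2)=\cE_p(u_\pm)^p-\frac{n+2}{12}\,\tau^2+o(\tau^2).
\]
Since $\|N_{u_+}-N_{u_-}\|^2_{L^2(\nu)}=4\tau^2$, the proposition follows for $\delta$ small.
\end{proof}

To put ourselves in the situation of Proposition \ref{prop:gain}, we use the uniqueness already proved for $p=2$.

\begin{lemma}\label{lem:compact}
Let $p_k\to2$, and let $\Omega_k$ be convex domains converging to a convex domain $\Omega$. Let $u_k$ be normalized minimizers for $\la_{p_k}(\Omega_k)$, and let $u$ be the normalized minimizer for $\la_2(\Omega)$. Then $N_{u_k}\to N_u$ uniformly on $S^{n-1}$, each function being computed with its own exponent.
\end{lemma}

\begin{proof}
It suffices to prove convergence along a subsequence. Testing with functions in $C_c^\infty(\Omega)$ gives $\limsup\la_{p_k}(\Omega_k)\leq\la_2(\Omega)$.

The one-dimensional Poincar\'e inequality gives $\|\nabla_\xi u_k\|_{p_k}\geq|\xi|/\operatorname{diam}\Omega_k$. So the unit balls of the norms $\xi\mapsto\|\nabla_\xi u_k\|_{p_k}$ lie in a fixed ball. By \eqref{eq:N}, their volumes are bounded below. Being symmetric and convex, they contain a fixed ball. Thus these norms are uniformly comparable to the Euclidean one, and along a subsequence $N_{u_k}$ converges uniformly to a positive function $\bar N$.

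The sequence $(u_k)$ is bounded in $W^{1,r}$ for each $r<2$, and the supports lie in a fixed ball. By Rellich's theorem, a further subsequence converges weakly in these spaces, and strongly in some $L^s$ with $s>2$, to a function $v\geq0$. We have $\|v\|_2=1$ and $v=0$ outside $\overline\Omega$. Lower semicontinuity in $L^r$, H\"older's inequality and the limit $r\uparrow2$ give $\nabla v\in L^2$ and $N_v\leq\bar N$. As $\Omega$ is convex, $v\in W_0^{1,2}(\Omega)$. Therefore
\[
\la_2(\Omega)\leq\cE_2(v)^2\leq\Big(\int\bar N^{-n/2}d\nu\Big)^{-2/n}=\lim\la_{p_k}(\Omega_k)\leq\la_2(\Omega).
\]
Hence $\bar N=N_v$, and $v=u$ by Proposition \ref{prop:M2}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:BM} and \ref{thm:simple}]
By Lemma \ref{lem:local}, it suffices to show that every $p$ close to $2$ has property (M). Suppose that (M) fails for exponents $p_k\to2$, at domains $\Omega_k$. Failure at a domain is invariant under affine maps. By John's theorem and the Blaschke selection theorem, we may assume that $\Omega_k$ converges to a convex domain $\Omega$. After one more linear map, the normalized minimizer $u$ for $\la_2(\Omega)$ satisfies $N_u\equiv1$.

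There are domains $\Omega_\pm^k$ within distance $1/k$ of $\Omega_k$, with equal eigenvalues, and normalized minimizers $u_\pm^k$ for which the conclusion of (M) is false. By Lemma \ref{lem:compact}, $N_{u_\pm^k}\to1$ uniformly, so Proposition \ref{prop:gain} applies for large $k$. If $N_{u_+^k}\neq N_{u_-^k}$, it gives the inequality in (M), and the inequality is strict. If $N_{u_+^k}=N_{u_-^k}$, the conclusion of (M) is Lemma \ref{lem:rigid}. Both cases are contradictory.
\end{proof}

\section{The affine torsional rigidity}\label{sec:torsion}

For a positive definite matrix $a$, let $T_a(\Omega)=\int_\Omega u\,dx$, where $-\dv(a\nabla u)=1$ in $\Omega$ and $u=0$ on $\partial\Omega$. If $\det a=1$, then $T_a(\Omega)=T(a^{-1/2}\Omega)$. So $\TA(\Omega)$ is the maximum of $T_a(\Omega)$ over such $a$.

We use two classical facts. On a convex domain, $\sqrt u$ is concave \cite{Ken}. If the boundary is smooth and positively curved, the Hessian of $\sqrt u$ is negative definite \cite{KL}; see also \cite{Col}. Theorem \ref{thm:torsion} follows from the next result, in which the set and the matrix move simultaneously.

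\begin{proposition}\label{prop:joint}
Let $\Omega_0,\Omega_1$ be convex domains, $\Omega_t=(1-t)\Omega_0+t\Omega_1$, and let $S$ be symmetric with $\tr S=0$. There is $c>0$ such that
\[
t\mapsto\log T_{e^{2tS}}(\Omega_t)+c\,|S|^2t^2
\]
is concave on $[0,1]$.
\end{proposition}

\begin{proof}
We shall obtain a constant $c$ that depends only on $n$ and on bounds for the inradii and diameters of the sets $e^{-tS}\Omega_t$. By approximation, we may therefore assume that $\Omega_0$ and $\Omega_1$ have smooth, positively curved boundaries.

Fix a time in $(0,1)$. Change variables by $e^{-tS}$ and shift the parameter, so that this time becomes $t=0$. We now have a family $\Omega_t$, for $t$ near $0$, whose support functions $h_t$ are affine in $t$. Put $a_t=e^{2tS}$ and $T(t)=T_{a_t}(\Omega_t)$. We must prove that $(\log T)''(0)\leq-2c|S|^2$.

\emph{Step 1: Legendre coordinates.} Let $u_t$ be the corresponding solution and $w_t=-\log u_t$. Write $\zeta=\nabla w_t$, $H=\nabla^2w_t$ and $R=e^{w_t}$. The equation for $u_t$ and the strict concavity of $\sqrt{u_t}$ become
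\begin{equation}\label{eq:torsionw}
\tr(a_tH)-\langle a_t\zeta,\zeta\rangle=R,\qquad H':=H-\tfrac12\zeta\otimes\zeta\succ0.
\end{equation}
So $\nabla w_t$ is a diffeomorphism of $\Omega_t$ onto $\R^n$. Let $v_t(\zeta)$ be the Legendre transform of $w_t$, and $V=\nabla^2v_t=H^{-1}$. Then $w_t=\langle\zeta,\nabla v_t\rangle-v_t$ as a function of $\zeta$.

Dots denote derivatives in $t$ at fixed $\zeta$. At $t=0$ we drop the subscript, and we regard
\[
\phi=\dot w,\qquad\psi=\ddot v
\]
as functions of $x\in\Omega$ through $\zeta=\nabla w(x)$.

These two functions are smooth up to the boundary. Indeed, $u_t(x)$ is jointly smooth up to $\partial\Omega_t$, and $\nabla u_t\neq0$ there. Near the boundary write $\zeta=\theta/\epsilon$, with $\epsilon=u_t/|\nabla u_t|$ and $\theta=-\nabla u_t/|\nabla u_t|$. On $\partial\Omega_t$, the function $\epsilon$ vanishes and has nonzero normal derivative, and $\theta$ is the Gauss map. Hence $(\epsilon,\theta)$ are smooth coordinates up to the boundary. In these coordinates, the functions
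\[
w_t+\log\epsilon=-\log|\nabla u_t|,\qquad v_t-\frac{h_t(\theta)}\epsilon-\log\epsilon=\frac{\langle x,\theta\rangle-h_t(\theta)}\epsilon+\log|\nabla u_t|
\]
are smooth in $(t,\epsilon,\theta)$ up to $\epsilon=0$, because $\langle x,\theta\rangle=h_t(\theta)$ when $\epsilon=0$. As $\ddot h_t=0$, the claim follows. It also follows that $\ddot v_t$ is bounded on $\R^n$, uniformly for small $t$. Since $u^2$ and $u^2\zeta=-u\nabla u$ vanish on $\partial\Omega$, the integrations by parts below have no boundary terms.

\emph{Step 2: the Pr\'ekopa--Leindler inequality.} Let $x_\pm\in\Omega_{\pm t}$ and $x=\frac12(x_++x_-)\in\Omega$. The definition of the Legendre transform gives
\[
\tfrac12\big(w_t(x_+)+w_{-t}(x_-)\big)\geq w(x)-b_t(\nabla w(x)),\qquad b_t=\tfrac12(v_t+v_{-t})-v .
\]
By the Pr\'ekopa--Leindler inequality, $\sqrt{T(t)T(-t)}\leq\int_\Omega u\,e^{b_t(\nabla w)}dx$. Since $2b_t/t^2\to\ddot v$ boundedly,
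\begin{equation}\label{eq:PL}
(\log T)''(0)\leq\frac1{T(0)}\int_\Omega u\,\psi\,dx .
\end{equation}

\emph{Step 3: differentiating the equation.} Put $D=S-\dot VH$. The $\zeta$-gradient of $\phi$ is $\dot V\zeta$, so its $x$-gradient is $\nabla\phi=H\dot V\zeta$. Thus
\begin{equation}\label{eq:Dz}
D^{\mathrm T}\zeta=S\zeta-\nabla\phi .
\end{equation}
For every constant symmetric matrix $B$,
\begin{equation}\label{eq:div}
u^{-2}\dv(u^2B\zeta)=\tr(BH)-2\langle B\zeta,\zeta\rangle .
\end{equation}
Differentiate the equation in \eqref{eq:torsionw} once and twice in $t$, using $\dot H=-H\dot VH$, $\dot a=2S$ and $\ddot a=4S^2$. We get
\begin{gather}
\tr(HD)=R\phi-u^{-2}\dv(u^2S\zeta),\label{eq:first}\\
2\tr(D^{\mathrm T}HD)+2u^{-2}\dv(u^2S^2\zeta)-R\phi^2=\tr(H\ddot VH)+R\langle\zeta,\nabla_\zeta\ddot v\rangle-R\psi.\label{eq:second}
\end{gather}
Differentiating \eqref{eq:torsionw} in $x$ gives $\nabla\Delta w=2H\zeta+R\zeta$. By the chain rule,
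\[
u^{-2}\dv(u^2\nabla\psi)=\Delta\psi-2\langle\zeta,\nabla\psi\rangle=\tr(H\ddot VH)+R\langle\zeta,\nabla_\zeta\ddot v\rangle .
\]
Multiply \eqref{eq:second} by $u^2$ and integrate. Since $u^2R=u$,
\begin{equation}\label{eq:Q}
-\int_\Omega u\,\psi\,dx=\int_\Omega u^2\mathcal Q\,dx,\qquad\mathcal Q=2\tr(D^{\mathrm T}HD)-R\phi^2 .
\end{equation}

\emph{Step 4: a sum of squares.} Since $H'\succeq0$, we have $\tr\big((D-\frac\phi2I)^{\mathrm T}H'(D-\frac\phi2I)\big)\geq0$. Hence
\[
2\tr(D^{\mathrm T}HD)\geq|D^{\mathrm T}\zeta|^2+2\phi\tr(H'D)-\tfrac12\phi^2\tr H' .
\]
Here $\tr H'=R+\frac12|\zeta|^2$ and $\tr(H'D)=\tr(HD)-\frac12\langle D^{\mathrm T}\zeta,\zeta\rangle$. Using \eqref{eq:Dz} and \eqref{eq:first}, we find
\[
\mathcal Q\geq|S\zeta-\nabla\phi|^2-2\phi\,u^{-2}\dv(u^2S\zeta)-\phi\langle S\zeta,\zeta\rangle+\phi\langle\nabla\phi,\zeta\rangle+\tfrac12R\phi^2-\tfrac14\phi^2|\zeta|^2 .
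\]
By \eqref{eq:div} and \eqref{eq:torsionw}, $\dv(u^2\zeta)=u^2(R-|\zeta|^2)$. Integration by parts then gives
\[
-2\int\phi\dv(u^2S\zeta)=2\int u^2\langle S\zeta,\nabla\phi\rangle,\qquad\int u^2\phi\langle\nabla\phi,\zeta\rangle=\frac12\int u^2\phi^2\big(|\zeta|^2-R\big).
\]
The terms containing $R$ cancel, and so do those containing $\langle S\zeta,\nabla\phi\rangle$. What remains is
\begin{equation}\label{eq:squares}
\int_\Omega u^2\mathcal Q\,dx\geq\int_\Omega\Big(u^2|\nabla\phi|^2+\big|(S-\tfrac12\phi I)\nabla u\big|^2\Big)dx=:\mathcal I .
\end{equation}

\emph{Step 5: strictness.} Here $c$ and $C$ depend only on $n$, the inradius of $\Omega$ and its diameter $d$. Comparison with balls gives $T(0)\leq C$ and $u_*:=\max u\geq c$. Comparison with slabs gives $u\leq\frac d2\operatorname{dist}(\cdot,\partial\Omega)$. By the concavity of $\sqrt u$, it follows that $|\nabla u|\leq2u/\operatorname{dist}(\cdot,\partial\Omega)\leq d$.

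Let $U=\{u>u_*/2\}$, a convex set, and let $\bar\phi$ be the mean of $\phi$ on $U$. By the Poincar\'e inequality on convex sets, $\int_U(\phi-\bar\phi)^2\leq C\int_U|\nabla\phi|^2\leq C\mathcal I$. Consequently,
\[
\int_U\big|(S-\tfrac12\bar\phi I)\nabla u\big|^2dx\leq C\,\mathcal I .
\]
By the concavity of $\sqrt u$, the set $\{u>\frac34u_*\}$ contains a homothetic copy of $\Omega$ with ratio $1-\frac{\sqrt3}2$. So, for every unit vector $\xi$, the one-dimensional Poincar\'e inequality gives
\[
\int_U|\nabla_\xi u|^2dx\geq d^{-2}\int_U(u-u_*/2)^2dx\geq c.
\]
Therefore $\mathcal I\geq c\,|S-\frac12\bar\phi I|^2\geq c\,|S|^2$, the last step because $\tr S=0$. Together with \eqref{eq:PL}, \eqref{eq:Q} and \eqref{eq:squares}, this completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:torsion}]
The functional $\TA$ is homogeneous of degree $n+2$, so homothetic sets give equality. By homogeneity again, it suffices to consider domains with $\TA(\Omega_0)=\TA(\Omega_1)$ and $t\in(0,1)$. We must show that $\TA(\Omega_t)\geq\TA(\Omega_0)$, with equality only for homothetic sets.

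Let $a_i$ be a matrix of determinant one with $T_{a_i}(\Omega_i)=\TA(\Omega_i)$. After a common volume-preserving linear map, $a_0=I$ and $a_1=e^{2S}$ with $\tr S=0$. By Proposition \ref{prop:joint},
\begin{equation}\label{eq:final}
\TA(\Omega_t)\geq T_{e^{2tS}}(\Omega_t)\geq e^{c\,t(1-t)|S|^2}\,\TA(\Omega_0).
\end{equation}
This proves the inequality. If equality holds, then $S=0$ and $T(\Omega_t)=T(\Omega_0)=T(\Omega_1)$. So $(1-t)\Omega_0$ and $t\Omega_1$ give equality in \eqref{eq:Borell}, and they are homothetic by \cite{Col}.

Taking $\Omega_0=\Omega_1=\Omega$ in \eqref{eq:final} shows that the optimal matrix $a$ is unique. Equivalently, the maximizer in \eqref{eq:positions} is unique up to a rotation on the left. Finally, let $v$ be extremal for $\TA(\Omega)$. The matrix attaining the minimum in \eqref{eq:E2} for $v$ is then optimal, so it equals $a$. Hence $v$ maximizes $\|v\|_1^2/\tr(aQ_v)$, and it is a multiple of the solution of $-\dv(a\nabla u)=1$ with zero boundary values.
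\end{proof}

\end{document}
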